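\documentclass[english,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Red}{Red}

\title{Non-crossing partitions of type $k$ and tours of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F\'evrier's theorem that reduction mod $n$ maps the non-crossing partitions of type $k$ onto the non-crossing partitions of $n$ points, with fibres of constant Fuss--Catalan cardinality. We read partitions as walks around trees and cut these walks at their first return. The same computation yields a closed formula for the number of partitions of each shape. As an application, we make explicit the weights in the boxed convolution of type $k$, which governs higher order infinitesimal freeness.
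\end{abstract}

\vspace{6pt}

\begin{center}
{\bf\large 1. Introduction}
\end{center}

The lattices $NC^{(A)}(n)$ of non-crossing partitions go back to Kreweras \cite{kre}, and Speicher \cite{spe} made them the basis of the combinatorial approach to free probability. Their type B analogues, due to Reiner \cite{rei}, led Biane, Goodman and Nica \cite{bgn} to a free probability of type B. That theory rests on the fact that the absolute value map from $NC^{(B)}(n)$ to $NC^{(A)}(n)$ is $(n+1)$-to-$1$. It was later understood as a first order expansion of usual free probability, by Belinschi and Shlyakhtenko \cite{bs} and by F\'evrier and Nica \cite{fn}.

Expansions of higher order were developed by F\'evrier \cite{fev}; see also Hasebe \cite{has}. At order $k$, the formulas of \cite{fev} are indexed by a set $NC^{(k)}(n)$ of non-crossing partitions of $(k+1)n$ points, said to be of type $k$. The main theorem about them, \cite[Theorem 3]{fev}, asserts that reduction mod $n$ is a
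$$\frac{1}{(k+1)n+1}\binom{(n+1)(k+1)}{k+1}\mbox{-to-}1$$
map from $NC^{(k)}(n)$ onto $NC^{(A)}(n)$.

The original proof, the only one known to us, has three stages. A series of propositions first shows that reduction is compatible with the non-crossing condition, with the Kreweras complement and with the permutation attached to a partition. Next comes an induction on $n$, in which a partition is cut into partitions of various types along the blocks lying over a singleton. It shows that the number $r(\lambda)$ of partitions with given reduction and given shape $\lambda$ does not depend on the reduction. Finally, the cardinality of one particular fibre is taken from \cite{bbcc}.

We replace the first stage by a count of vertices and edges, and the other two by a single first-return recursion. This recursion is solved by an explicit product, for all fibres at once. The only outside results we use are the Catalan count of non-crossing partitions, the number of blocks of a Kreweras complement, and Lagrange inversion. We also obtain
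$$r(\lambda)=\frac{1}{k+1}\prod_{j=1}^{n+1}\binom{k+1}{\lambda_j},$$
whereas \cite{fev} evaluates $r(\lambda)$ for $k\leq 2$.

Several of our ingredients have a history. The walks we call tours are the Wigner words of random matrix theory \cite[Section 2.1]{agz}, and their first-return decomposition is classical. Trees covering a given tree occur in the composition of plane trees of Adrianov and Zvonkin \cite{az}. The numbers displayed above appear in Edelman's enumeration of chains of non-crossing partitions \cite{ede}. The closest work is that of Lenczewski and Sa{\l}apata \cite{ls}, which refines a count of Kemp and Speicher \cite{ks}. In our language, they treat the tour of a path starting from an endpoint, by means of a rotation bijection and a recursive decomposition. They arrive at equation \eqref{B} below and solve it by Lagrange inversion, as we do. What we add is the description of partitions of type $k$ by tours (Proposition \ref{over}) and the product formula for an arbitrary tree (Proposition \ref{product}).

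Four sections follow this introduction. Section 2 recalls the correspondence between partitions and tours, and Section 3 proves the theorem. Section 4 draws the consequence for the boxed convolution. For completeness, Section 5 gives brief proofs of the results of \cite{fev} on derivatives of free convolutions and on moments, which are independent of the theorem.

\begin{center}
{\bf\large 2. Non-crossing partitions and tours}
\end{center}

The material of this section is classical, and serves to fix our notations.

\begin{center}
{\bf 2.1 Non-crossing partitions of type A}
\end{center}

Let $m\geq 1$. We identify the ordered set $\{1<\overline 1<\cdots<m<\overline m\}$ with $\{0<1<\cdots<2m-1\}$, and hence with $\ZZ/2m\ZZ$. Thus $[m]$ becomes the set of even residues and $\overline{[m]}$ the set of odd ones. For $\pi\in NC^{(A)}(m)$, the Kreweras complement $\Kr(\pi)$ is the coarsest partition of $\overline{[m]}$ such that
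$$\widehat\pi:=\pi\cup\Kr(\pi)$$
is non-crossing. We recall from \cite{kre} that $\widehat\pi$ has $m+1$ blocks, and that the cardinality of $NC^{(A)}(m)$ is the $m$-th Catalan number.

\begin{center}
{\bf 2.2 Tours}
\end{center}

\begin{Def}
A {\em tour} is a closed walk $u=(u_i,\ldots,u_j)$ in a finite tree which crosses every edge exactly once in each direction. Tours are considered up to renaming of the vertices, and the case $i=j$ is allowed.
\end{Def}

A closed walk in a tree crosses each edge equally often in both directions. Hence a closed walk of length $2m$ which uses all the edges of a tree with $m$ edges is a tour.

Suppose that $i<j$, and let $h$ be the first time after $i$ such that $u_h=u_i$. Deleting the edge $\{u_i,u_{i+1}\}$ splits the tree into two components. The tour has to come back through this edge, so $u_{h-1}=u_{i+1}$, and
\begin{equation}\label{return}
(u_{i+1},\ldots,u_{h-1})\quad\mbox{and}\quad(u_h,\ldots,u_j)
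\end{equation}
are tours of the two components. Conversely, any two tours arise in this way from exactly one tour, obtained by joining their starting vertices by a new edge. We call \eqref{return} the {\em first-return decomposition}.

A tour $(u_0,\ldots,u_{2m})$ with $m\geq1$ will be extended to $\ZZ$ by periodicity; each $(u_i,\ldots,u_{i+2m})$ is then a tour. It is determined by its {\em level partition}, the partition of $\ZZ/2m\ZZ$ in which $s$ and $t$ are linked when $u_s=u_t$.

\begin{Prop}\label{tours}
The level partitions of the tours of length $2m$ are exactly the partitions $\widehat\pi$, for $\pi\in NC^{(A)}(m)$.
\end{Prop}

\begin{proof}
A tree is bipartite, so the times in a block of a level partition all have the same parity. Two blocks cannot cross: a walk visiting distinct vertices in the order $a,b,a,b$ uses an edge between them at least three times. The level partition is therefore of the form $\pi\cup\rho$, where $\rho$ refines $\Kr(\pi)$. It has $m+1$ blocks, so $\rho=\Kr(\pi)$. This injects the tours into $NC^{(A)}(m)$. By \eqref{return}, the number of tours satisfies the Catalan recursion, so the injection is a bijection.
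\end{proof}

We may thus speak of {\em the tour of $\pi$}, whose vertices are the blocks of $\widehat\pi$.

\begin{center}
{\bf\large 3. Non-crossing partitions of type $k$}
\end{center}

In this section we fix $n\geq1$ and $k\geq0$, and we put $d:=k+1$. We first describe the fibres of the reduction map, and then count them.

\begin{center}
{\bf 3.1 Definition and description by tours}
\end{center}

Let $\Red:\ZZ/2dn\ZZ\to\ZZ/2n\ZZ$ be the canonical map. It acts on $[dn]$ and on $\overline{[dn]}$ as reduction mod $n$. The reduction of a family of sets is the set of their images, equal images being counted once.

\begin{Def}[\cite{fev}]\label{typek}
A partition $\pi\in NC^{(A)}(dn)$ is {\em of type $k$} if $\Red(\pi)$ and $\Red(\Kr(\pi))$ are non-crossing partitions of $[n]$ and $\overline{[n]}$ respectively. These partitions form the set $NC^{(k)}(n)$.
\end{Def}

\begin{Def}
Let $w$ be a tour of length $2n$, extended by periodicity. A tour $(u_i,\ldots,u_j)$ {\em lies over $w$} if $u_s=u_t$ implies $w_s=w_t$. In that case $w_t$ is called the {\em projection} of the vertex $u_t$.
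\end{Def}

For $i\in\ZZ$, let $i^+$ be the first time after $i$ at which $w$ visits $w_i$. The step of $w$ ending at time $i^+$ reverses the step starting at time $i$, and each oriented edge is used once per period. Consequently
\begin{equation}\label{reverse}
(w_{h-1},w_h)=(w_{i+1},w_i)\iff h\equiv i^+\pmod{2n}.
\end{equation}
In particular, if $u$ lies over $w$ and first returns to $u_i$ at time $h$, then $h\equiv i^+\pmod{2n}$.

\begin{Prop}\label{over}
Let $u$ and $w$ be the tours of $\pi\in NC^{(A)}(dn)$ and of $p\in NC^{(A)}(n)$. Then $\pi$ is of type $k$ with reduction $p$ if and only if $u$ lies over $w$. In that case $\Red(\widehat\pi)=\widehat p$.
\end{Prop}

\begin{proof}
Suppose that $\pi$ is of type $k$ with reduction $p$. Then $Q:=\Red(\widehat\pi)$ is a partition of $\ZZ/2n\ZZ$. Let $w'_t$ be the block of $Q$ containing $t$, so that $u_s=u_t$ implies $w'_s=w'_t$. Let $\Gamma$ be the connected graph with vertex set $Q$ and edges $\{w'_t,w'_{t+1}\}$, $t\in\ZZ$.

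Of the two crossings of an edge by $u$, one starts at an even time. Every edge of $\Gamma$ is thus of the form $\{w'_{2x},w'_{2x+1}\}$, and $\Gamma$ has at most $n$ edges. On the other hand, a residue has only $d$ preimages, so at most $d$ of the $dn+1$ blocks of $\widehat\pi$ reduce to a given block of $Q$. Hence $\Gamma$ has more than $n$ vertices. It follows that $\Gamma$ is a tree with $n$ edges and that $w'$ is a tour. The even part of its level partition is $p$, so $w'=w$ by Proposition \ref{tours}, and $u$ lies over $w$.

Conversely, suppose that $u$ lies over $w$, and let $V$ be a block of $\widehat\pi$. Then $\Red(V)$ is contained in a block $W$ of $\widehat p$. If $i\in V$, the next visit of $u$ to $u_i$ occurs at a time congruent to $i^+$ mod $2n$. So $\Red(V)$ is stable under $i\mapsto i^+$, which permutes $W$ cyclically, and therefore $\Red(V)=W$. Thus $\Red(\widehat\pi)=\widehat p$, that is, $\Red(\pi)=p$ and $\Red(\Kr(\pi))=\Kr(p)$.
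\end{proof}

Let $\pi\in NC^{(k)}(n)$ have reduction $p$. In \cite{fev}, the {\em shape} of $\pi$ is the family $\lambda=(\lambda_W)_{W\in\widehat p}$, where $\lambda_W$ is the sum of $|V|/|W|-1$ over the blocks $V$ of $\widehat\pi$ reducing to $W$. These blocks partition a set of $d|W|$ points, so
\begin{equation}\label{shape}
d-\lambda_W=\#\{V\in\widehat\pi\mid\Red(V)=W\}.
\end{equation}
The $\lambda_W$ are thus nonnegative integers, with sum $d(n+1)-(dn+1)=k$.

\begin{center}
{\bf 3.2 Enumeration of the fibres}
\end{center}

Fix a tour $w$ of length $2n$, and attach an indeterminate $y_v$ to each of the $n+1$ vertices $v$ of its tree $T$. The {\em weight} of a tour lying over $w$ is the product, over its vertices, of the indeterminates attached to their projections. For $i\leq j$ with $w_i=w_j$, let $c(i,j)$ be the total weight of the tours $(u_i,\ldots,u_j)$ lying over $w$.

We use Lagrange inversion in the following form \cite[Theorem 5.4.2]{sta}. If $H$ is a polynomial over a field of characteristic zero and $H(0)\neq0$, there is a unique power series $B(z)$ without constant term such that $B=zH(B)$, and $[z^d]B=\frac1d[s^{d-1}]H(s)^d$. From now on, $B$ is the solution of
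\begin{equation}\label{B}
B=z\prod_{v\in T}(y_v+B).
\end{equation}

\begin{Prop}\label{product}
If $i\leq j<i+2n$ and $w_i=w_j$, then
$$\sum_{q\geq0}c(i,j+2nq)\,z^q=\prod_{v\in\{w_i,\ldots,w_j\}}(y_v+B),$$
where each vertex is counted once in the product.
\end{Prop}

\begin{proof}
Clearly $c(i,i)=y_{w_i}$. For any $i<j$ with $w_i=w_j$, the first-return decomposition gives
\begin{equation}\label{rec}
c(i,j)=\sum_{\substack{i<h\leq j\\ h\equiv i^+\ (\mathrm{mod}\ 2n)}}c(i+1,h-1)\,c(h,j).
\end{equation}
Indeed, a tour over $w$ has its first return at such a time $h$, and its two pieces lie over $w$. Conversely, for such an $h$ we have $w_{h-1}=w_{i+1}$ and $w_h=w_i$ by \eqref{reverse}, and joining any two pieces over $w$ gives a tour over $w$. The weights multiply because the pieces have disjoint vertex sets.

Denote by $G(i,j)$ the left-hand side in the statement. Since $c$ is unchanged when both arguments are shifted by $2n$, equation \eqref{rec} reads
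\begin{align}
G(i,j)&=G(i+1,i^+-1)\,G(i^+,j)\qquad(i<j<i+2n),\label{G1}\\
G(i,i)&=y_{w_i}+z\,G(i+1,i^+-1)\,G(i^+,i+2n).\label{G2}
\end{align}
These equations determine every coefficient $[z^q]G(i,j)$, by induction on $q$ and, for fixed $q$, on $j-i$. It is therefore enough to check that the right-hand side in the statement, which we denote by $P(i,j)$, satisfies them as well.

Apply \eqref{return} to the tour $(w_i,\ldots,w_{i+2n})$. The sets $\{w_{i+1},\ldots,w_{i^+-1}\}$ and $\{w_{i^+},\ldots,w_{i+2n}\}$ are complementary in $T$, and $w_{i^+}=w_i$. Their disjointness gives \eqref{G1} for $P$. Their complementarity, together with \eqref{B}, gives
$$y_{w_i}+z\,P(i+1,i^+-1)\,P(i^+,i+2n)=y_{w_i}+z\prod_{v\in T}(y_v+B)=y_{w_i}+B,$$
which is \eqref{G2} for $P$.
\end{proof}

The theorem is now a matter of extracting one coefficient.

\begin{Theo}\label{cover}
The map $\pi\mapsto\Red(\pi)$ from $NC^{(k)}(n)$ to $NC^{(A)}(n)$ is onto, and each of its fibres has cardinality
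$$\frac{1}{(k+1)n+1}\binom{(n+1)(k+1)}{k+1}.$$
More precisely, let $p\in NC^{(A)}(n)$ and let $\lambda=(\lambda_W)_{W\in\widehat p}$ be a family of nonnegative integers with sum $k$. The number of partitions of type $k$ with reduction $p$ and shape $\lambda$ is
$$r(\lambda)=\frac1{k+1}\prod_{W\in\widehat p}\binom{k+1}{\lambda_W}.$$
\end{Theo}

\begin{proof}
Let $w$ be the tour of $p$. By Propositions \ref{tours} and \ref{over}, the fibre of $p$ is the set of tours $(u_0,\ldots,u_{2dn})$ lying over $w$. By \eqref{shape}, a partition of shape $\lambda$ has weight $\prod_W y_W^{d-\lambda_W}$. Proposition \ref{product} with $i=j=0$ and Lagrange inversion give the total weight of the fibre:
$$c(0,2dn)=[z^d]B=\frac1d\,[s^{k}]\prod_{W\in\widehat p}(y_W+s)^d.$$
The coefficient of $\prod_W y_W^{d-\lambda_W}$ is the announced value of $r(\lambda)$. Setting all the $y_W$ equal to $1$, we find that the fibre has
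$$\frac1d\binom{(n+1)d}{d-1}=\frac1{dn+1}\binom{(n+1)d}{d}$$
elements.
\end{proof}

\begin{Rem}
For $k=1$ we recover the $(n+1)$-to-$1$ cover of \cite{bgn}. For $k=2$, the formula gives $r(\lambda)=1$ or $3$ according as $\lambda$ has one or two nonzero entries, in agreement with \cite{fev}.
\end{Rem}

\begin{Rem}
The proof of Proposition \ref{over} shows that $w'$ is a tour as soon as $\Red(\pi)$ and $\Red(\Kr(\pi))$ are partitions. The requirement that they be non-crossing can thus be dropped from Definition \ref{typek}.
\end{Rem}

\begin{center}
{\bf\large 4. Boxed convolution of type $k$}
\end{center}

We turn to the use of these partitions in infinitesimal freeness. Let $\mathcal C_k:=\CC[\varepsilon]/(\varepsilon^{k+1})$, and write its elements as $\alpha=\sum_{i=0}^k\alpha^{(i)}\varepsilon^i/i!$. The boxed convolution of two series $\sum_{n\geq1}\alpha_nz^n$ and $\sum_{n\geq1}\beta_nz^n$ with coefficients in $\mathcal C_k$ is the series with coefficients
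$$\gamma_n=\sum_{p\in NC^{(A)}(n)}\ \prod_{W\in p}\alpha_{|W|}\prod_{W\in\Kr(p)}\beta_{|W|}.$$
The next statement is \cite[Theorem 4]{fev}, with its weights in closed form.

\begin{Cor}
For $n\geq1$ and $0\leq i\leq k$,
$$\gamma_n^{(i)}=\sum_{\pi\in NC^{(i)}(n)}\frac{\prod_{W\in\widehat p}(i+1-\lambda_W)!}{((i+1)!)^n}\ \prod_{W\in p}\alpha_{|W|}^{(\lambda_W)}\prod_{W\in\Kr(p)}\beta_{|W|}^{(\lambda_W)},$$
where $p$ and $\lambda$ stand for the reduction and the shape of $\pi$.
\end{Cor}

\begin{proof}
By Theorem \ref{cover} applied to type $i$, each pair $(p,\lambda)$ with $\sum_W\lambda_W=i$ occurs $r(\lambda)$ times, and the fraction equals $i!/(r(\lambda)\prod_W\lambda_W!)$. Grouping the terms according to $(p,\lambda)$ therefore gives the Leibniz expansion of $\gamma_n^{(i)}$.
\end{proof}

\begin{center}
{\bf\large 5. Derivatives of the free convolution}
\end{center}

The two results in the last section of \cite{fev} do not involve partitions of type $k$. The arguments below are variants of standard ones (see \cite[Lecture 11]{ns}), and we claim no novelty for them.

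Let $\mathcal A$ be a unital complex algebra and $\tilde\varphi=\sum_i\varphi^{(i)}\varepsilon^i/i!:\mathcal A\to\mathcal C_k$ a unital linear map. Its cumulants are defined by
$$\tilde\varphi(a_1\cdots a_l)=\sum_{\pi\in NC^{(A)}(l)}\tilde\kappa_\pi(a_1,\ldots,a_l),$$
where $\tilde\kappa_\pi$ is the product of the cumulants of the blocks of $\pi$. Subsets of $\mathcal A$ are {\em infinitesimally free of order $k$} when their mixed cumulants vanish. The laws of the componentwise sum and product of two such tuples define the operations $\boxplus^{(k)}$ and $\boxtimes^{(k)}$. For a function $f(t)=\sum_{i=0}^kf^{(i)}t^i/i!+o(t^k)$, put $Jf:=\sum_{i=0}^k f^{(i)}\varepsilon^i/i!$.

\begin{Prop}
Let $\mu_t$ and $\nu_t$ be laws of tuples of the same size, whose moments have expansions of order $k$ at $t=0$. Then $\mu_t\boxplus\nu_t$ and $\mu_t\boxtimes\nu_t$ have the same property, and
$$J(\mu_t\boxplus\nu_t)=J\mu_t\boxplus^{(k)}J\nu_t,\qquad J(\mu_t\boxtimes\nu_t)=J\mu_t\boxtimes^{(k)}J\nu_t.$$
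\end{Prop}

\begin{proof}
The vanishing of mixed cumulants expresses each moment of the sum or of the product as a polynomial, with integer coefficients, in the moments of the two tuples. This polynomial is the same over $\CC$ and over $\mathcal C_k$, and $J$ is a ring homomorphism.
\end{proof}

\begin{Prop}
Put $\varphi_t:=\sum_{i=0}^k\varphi^{(i)}t^i/i!$. Unital subalgebras $\mathcal A_1,\ldots,\mathcal A_m$ are infinitesimally free of order $k$ if and only if
$$\varphi_t\big((b_1-\varphi_t(b_1))\cdots(b_r-\varphi_t(b_r))\big)=o(t^k)$$
whenever $b_j\in\mathcal A_{i_j}$ and consecutive indices $i_j$ are distinct.
\end{Prop}

\begin{proof}
The left-hand side is a polynomial in $t$, so it is $o(t^k)$ exactly when its value $M$ at $t=\varepsilon$ is zero. Take $a_x\in\mathcal A_{e(x)}$ for $x\in[l]$. Cut $[l]$ into {\em runs} $I_1,\ldots,I_r$, the maximal intervals on which $e$ is constant, and put $b_j:=\prod_{x\in I_j}a_x$. Then
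$$M=\sum_{S\subseteq[r]}(-1)^{|S|}\Big(\prod_{j\in S}\tilde\varphi(b_j)\Big)\,\tilde\varphi\Big(\prod_{j\notin S}b_j\Big).$$
Up to its sign, the term $S$ is the sum of the $\tilde\kappa_\pi(a_1,\ldots,a_l)$ over those $\pi$ in which each $I_j$, $j\in S$, is a union of blocks. By inclusion-exclusion, $M$ is the sum over those $\pi$ in which no run is a union of blocks.

Every such $\pi$ has a block on which $e$ is not constant. Suppose otherwise, and choose linked points $x<y$ in different runs with $y-x$ minimal. As $e(x)=e(y)$, some run $I$ lies strictly between them, and some $x'\in I$ is linked to a point $y'\notin I$. If $x'$ is linked to $x$, the pair $x,x'$ contradicts minimality. If not, then $x<y'<y$ because $\pi$ is non-crossing, and the pair $x',y'$ contradicts it.

The vanishing of mixed cumulants thus implies $M=0$. Conversely, suppose that $M$ is always zero and that $r\geq2$. The one-block partition occurs in the sum, and all the other terms vanish by induction on $l$. Hence $\tilde\kappa_l(a_1,\ldots,a_l)=0$.
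\end{proof}

\end{document}
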